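\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Harmonic regular maps:\\ dispersive manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be pinched Hadamard manifolds. Benoist and Hulin showed that a map from a non compact convex cocompact quotient $\Gamma\backslash X$ to $Y$, if locally quasi-isometric at infinity, lies at bounded distance from a unique harmonic map.

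We obtain this conclusion for all regular maps $f:M\to Y$, where $M$ is any complete manifold with Ricci curvature bounded below on which the heat mass of unit balls decays at a uniform exponential rate. As soon as $M$ carries a regular map, this decay is also necessary. For $M=\Gamma\backslash X$, it holds exactly when $M$ has a spectral gap and no long necks.
\end{abstract}

\section{Introduction}
\subsection{Statement and history}

Throughout the paper, $M$ is a complete, connected, non compact Riemannian manifold of dimension $k\geq 2$ whose Ricci curvature is bounded below. We prove the following two theorems. Regular maps and dispersive manifolds are defined in Paragraph \ref{par def}.

\begin{theo}\label{th main}
Assume that $M$ is dispersive, and let $Y$ be a pinched Hadamard manifold. Then, for every regular map $f:M\to Y$, there is exactly one harmonic map $h:M\to Y$ such that $\sup_{x\in M}d(f(x),h(x))<\infty$.
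\end{theo}

The hypothesis on $M$ cannot be weakened.

\begin{theo}\label{th converse}
Assume that $M$ is not dispersive, and let $f:M\to Y$ be a regular map to a pinched Hadamard manifold. Then there is a quasi-isometric map $\Phi$ from $Y$ to some real hyperbolic space $\HH^n$ such that the regular map $\Phi\circ f$ is not at bounded distance from any harmonic map.
\end{theo}

The subject starts with a conjecture of Schoen, extended by Li and Wang \cite{LW}: a quasi-isometric map between rank one symmetric spaces should lie at bounded distance from a unique harmonic map. It was settled by Markovic and Lemm--Markovic for self-maps of real hyperbolic spaces \cite{Mar3,Mar2,LM}, and by Benoist and Hulin in general \cite{BH1}. Benoist and Hulin then treated coarse embeddings between pinched Hadamard manifolds \cite{BH2}. In \cite{BH3} they treated maps defined on a convex cocompact quotient $\Gamma\backslash X$ that are locally quasi-isometric at infinity. For a pinched Hadamard source, existence was also obtained by Sidler and Wenger \cite{SW} when the target is a proper Gromov hyperbolic CAT(0) space, and by To\v{s}i\'c \cite{Tos} for his non-collapsing maps.

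The closest work is that of Riestenberg and Smillie \cite{RS}. They allow the same sources $M$ as we do, and prove existence for the maps that satisfy a drift inequality, which they call stability (Definition \ref{def stable}). They observe that stable maps exist only if $M$ has a spectral gap. They prove uniqueness when $M$ has a cocompact isometry group and $Y$ is a symmetric space. What we add, for pinched targets, is the following: regular maps on dispersive manifolds are always stable; uniqueness holds for every stable map; and dispersion is necessary.

Theorem \ref{th main} contains the main theorem of \cite{BH3} and the theorem of \cite{BH2} on coarse embeddings. Its source need not be negatively curved or Gromov hyperbolic, and may have infinite topology and zero injectivity radius.

\subsection{Examples and definitions}\label{par def}

Here are two concrete consequences. We write $\lambda_0(M)$ for the bottom of the $L^2$-spectrum of $-\Delta$, and $v(x)$ for the volume of the ball $B(x,1)$.

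\begin{cor}\label{cor hyp}
Assume that $M$ is Gromov hyperbolic and that $\inf v>0$. Then $\lambda_0(M)>0$ if and only if every quasi-isometric map from $M$ to any pinched Hadamard manifold is at bounded distance from a harmonic map. This harmonic map is then unique.
\end{cor}

A pinched Hadamard manifold is a complete simply connected manifold of dimension at least $2$ with sectional curvatures in an interval $[-b^2,-a^2]$, where $0<a\leq b$. The notation $\Gamma\backslash X$ always stands for the quotient of such a manifold $X$ by a torsion-free discrete group of isometries. We say that $\Gamma\backslash X$ has a \emph{full cusp} if some parabolic subgroup of $\Gamma$ acts cocompactly on the horospheres centered at its fixed point. When $X=\HH^k$, this is a cusp of rank $k-1$.

\begin{cor}\label{cor gf}
Assume that $M=\Gamma\backslash X$ is geometrically finite. A regular map from $M$ to a pinched Hadamard manifold is at bounded distance from a harmonic map if and only if $M$ has no full cusp. This harmonic map is then unique.
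\end{cor}

We turn to the definitions. Balls are closed. A map $f$ between metric spaces is \emph{rough Lipschitz} if there is $c\geq1$ with
\begin{equation}\label{eq lip}
d(f(x),f(x'))\leq c\,d(x,x')+c\qquad\text{for all }x,x'.
\end{equation}
It is \emph{quasi-isometric} if moreover $d(f(x),f(x'))\geq c^{-1}d(x,x')-c$. The next notion is taken from \cite{BST}, where it is stated for graphs.

\begin{defi}
A map $f:M\to Y$ is regular if it is rough Lipschitz and there is an integer $N$ such that the preimage of each unit ball of $Y$ can be covered by $N$ unit balls of $M$.
\end{defi}

Quasi-isometric maps and coarse embeddings are regular, and so are the maps of \cite{BH3}; see Paragraph \ref{par cc}.

Let $(\om_t)_{t\geq0}$ be the Brownian motion on $M$ with generator $\Delta$. Write $\PP_x$ and $\EE_x$ for probability and expectation when $\om_0=x$, and $P_tu(x)=\EE_x\,u(\om_t)$ for the heat semigroup.

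\begin{defi}
The manifold $M$ is dispersive if there are $C,\lambda>0$ such that
\begin{equation}\label{eq disp}
\PP_x\bigl(\om_t\in B(z,1)\bigr)\leq C e^{-\lambda t}\qquad\text{for all $x,z\in M$ and $t\geq0$.}
\end{equation}
\end{defi}

This is the analogue of the non-amenability condition that Goldsborough and Sisto \cite{GS} impose on Markov chains. It can be checked geometrically. Say that $M$ has \emph{long necks} if there is a constant $A$ such that, for every $R\geq1$, some ball of radius $R$ in $M$ can be covered by at most $AR$ unit balls.

\begin{theo}\label{th crit}
{\rm(a)} If $\inf v>0$, then $M$ is dispersive if and only if $\lambda_0(M)>0$.

{\rm(b)} A quotient $M=\Gamma\backslash X$ is dispersive if and only if $\lambda_0(M)>0$ and $M$ has no long necks.

{\rm(c)} A quotient $M=\Gamma\backslash X$ without arbitrarily short closed geodesics is dispersive if and only if $\lambda_0(M)>0$ and $M$ has no full cusp.
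\end{theo}

\subsection{Structure of the proof}

Section \ref{sec disp} deals with the geometry of the source and proves Theorem \ref{th crit}. Section \ref{sec ex} contains the two corollaries and some examples.

Theorem \ref{th main} is proved in Section \ref{sec proof}, granting Proposition \ref{prop key}, which shows that $f$ is stable. Existence then follows from \cite{RS}; we include a short direct proof for pinched targets. In \cite{BH2,BH3}, uniqueness is obtained by passing to limits of pointed manifolds. Our sources may collapse, so we use instead a differential inequality for Busemann functions and Gronwall's lemma.

The heart of the paper is the proof of Proposition \ref{prop key}, in Section \ref{sec drift}. It needs no estimate on harmonic measures of cones. Fix $y\in Y$. Each time the path $f(\om_t)$ comes closer to $y$ than ever before, it lies near the geodesic from its starting point to $y$. The accessible part of this geodesic is covered by few balls, so dispersion makes late records of this kind very unlikely. Hence the path drifts away from $y$.

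Theorem \ref{th converse} is proved in Section \ref{sec converse}. We double the metric of $Y$ along a sparse family of segments, and this turns a small drift into a large negative one.

\section{Dispersive manifolds}\label{sec disp}

\begin{quote}
This section gathers a few estimates on Brownian motion and then gives the proof of Theorem \ref{th crit}.
\end{quote}

\subsection{Brownian motion}

Differential inequalities are meant in the sense of distributions. We use Dynkin's formula in this form: if $u,g$ are continuous and $\Delta u\geq g$ on an open set, then $u(\om_t)-\int_0^tg(\om_s)\,ds$ is a local submartingale as long as $\om_t$ stays in that set.

\begin{lemma}\label{lem basic}
There is a constant $\kappa\geq1$, depending only on $k$ and on the Ricci bound, such that the following holds for every $x\in M$.

{\rm(a)} The function $q_x=\sqrt{1+d(x,\cdot)^2}$ satisfies $\Delta q_x\leq\kappa$. The ball $B(x,r)$ can be covered by at most $e^{\kappa(r+1)}$ unit balls.

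{\rm(b)} For every stopping time $\tau\leq t$, one has $\EE_x\, e^{d(x,\om_\tau)}\leq e^{1+2\kappa t}$.

{\rm(c)} From any point of $B(x,R)$, the mean exit time from this ball is at most $e^{2\kappa(2R+2)}$.
\end{lemma}

\begin{proof}
Part (a) follows from the Laplacian and Bishop--Gromov comparison theorems. We may also require that $\Delta d(x,\cdot)\leq\kappa$ outside $B(x,1)$.

Since $\Delta e^{q_x}\leq2\kappa e^{q_x}$, the process $e^{q_x(\om_t)-2\kappa t}$ is a positive supermartingale. Thus $\om_t$ does not explode, and (b) holds.

As $M$ is not compact, there is a point $z$ with $d(x,z)=R+2$. Near $B(x,R)$, the function $u=e^{-2\kappa d(z,\cdot)}$ satisfies $\Delta u\geq u$. On $B(x,R)$ it takes values in $[e^{-2\kappa(2R+2)},1]$. Dynkin's formula gives (c).
\end{proof}

If $u$ is continuous with at most linear growth, (b) shows that the variables $u(\om_\tau)$, for $\tau\leq t$, are uniformly integrable. If moreover $\Delta u\geq g\geq0$ on $M$ with $g$ continuous, then $u(\om_t)$ is a submartingale and
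\begin{equation}\label{eq dynkin}
P_tu-u\geq\int_0^tP_sg\,ds,\qquad\text{with equality if }\Delta u=g.
\end{equation}

\begin{lemma}[Drift implies dispersion]\label{lem drift}
Let $u:M\to[0,\infty)$ be a Borel function that satisfies \eqref{eq lip}, and assume that $P_Tu\geq u+1$. There are $C,\lambda>0$, depending only on $c,T,\kappa$, such that $\PP_x(u(\om_t)\leq r)\leq Ce^{r-\lambda t}$ for all $x\in M$ and $r,t\geq0$.
\end{lemma}

\begin{proof}
The variable $\xi=u(\om_T)-u(x)$ satisfies $\EE_x\xi\geq1$. By Lemma \ref{lem basic}(b), $\EE_x(\xi^2e^{|\xi|/2c})$ is bounded by a constant $C_0$. With $\eps=\min(1/2c,1/C_0)$, Taylor's formula gives
$$\EE_x e^{-\eps\xi}\leq1-\eps+C_0\eps^2/2\leq e^{-\eps/2}.$$
Thus $P_Te^{-\eps u}\leq e^{-\eps/2}e^{-\eps u}$, and $P_te^{-\eps u}\leq e^{-\eps\lfloor t/T\rfloor/2}$ by iteration. Conclude by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem visit}
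Assume \eqref{eq disp}. There is $C'$, depending only on $C,\lambda,\kappa$, such that
$\PP_x(\om_s\in B(z,2)\text{ for some }s\geq t)\leq C'e^{-\lambda t}$ for all $x,z,t$.
\end{lemma}

\begin{proof}
Lemma \ref{lem basic}(b) gives $r_0$ such that $\PP_w(d(w,\om_s)\leq r_0)\geq1/2$ for all $w\in M$ and $s\leq1$. By the strong Markov property, our probability is at most $2\sum_{j\geq t}\PP_x(\om_j\in B(z,r_0+2))$, the sum being over integers. Now cover $B(z,r_0+2)$ by unit balls.
\end{proof}

\subsection{Dispersion and spectral gap}

The next proposition contains Theorem \ref{th crit}(a) and one half of (b).

\begin{prop}\label{prop gap}
{\rm(1)} If $M$ is dispersive, then $\lambda_0(M)>0$ and $M$ has no long necks.

{\rm(2)} Assume that $\lambda_0(M)>0$, and let $v_1>0$. There are $C,\alpha>0$ such that, for all $x,z\in M$ and $t\geq 0$,
\begin{equation}\label{eq thick}
\PP_x(\om_t\in B(z,1))\leq Ce^{-\alpha(t+d(x,z))}\qquad\text{if }v(x)\geq v_1.
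\end{equation}
\end{prop}

\begin{proof}
(1) For $u$ continuous with compact support, \eqref{eq disp} gives $\langle P_tu,u\rangle=O(e^{-\lambda t})$. The spectral measure of $u$ is therefore carried by $[\lambda,\infty)$. These functions are dense in $L^2$, so $\lambda_0(M)\geq\lambda$.

Suppose that $B(x,R)$ is covered by $AR$ unit balls. At time $t=R/4\kappa$, Lemma \ref{lem basic}(b) and \eqref{eq disp} give $1\leq e^{1-R/2}+ACR\,e^{-\lambda R/4\kappa}$. This bounds $R$ in terms of $A$.

(2) Let $p_t$ be the heat kernel. For $t\geq1$,
$$\PP_x(\om_t\in B(z,1))=\langle p_1(x,\cdot),P_{t-1}\mathbf 1_{B(z,1)}\rangle\leq p_2(x,x)^{1/2}\,v(z)^{1/2}\,e^{-\lambda_0(t-1)}.$$
The function $v$ is bounded above by Bishop's inequality, and so is $p_2(x,x)v(x)$ by the Li--Yau estimate \cite{LY}. Our probability is thus $O(e^{-\lambda_0t})$ for $t\geq0$. By Lemma \ref{lem basic}(b), it is also at most $e^{2+2\kappa t-d(x,z)}$. A geometric mean of these two bounds, with a small weight on the second one, gives \eqref{eq thick}.
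\end{proof}

\subsection{Elementary quotients}

For the rest of this section, $M=\Gamma\backslash X$. To control paths that start where $v$ is small, we first study the covers of $M$ that model its thin part. Recall that a set is $q$-quasiconvex if every geodesic segment with endpoints in it stays in its $q$-neighbourhood.

\begin{fact}[{\cite[Proposition 2.5.4]{Bow}}]\label{fact hull}
In a pinched Hadamard manifold, the closed convex hull of a closed $q$-quasiconvex set lies in the $\sigma$-neighbourhood of that set, where $\sigma$ depends only on $q$ and on the pinching constants.
\end{fact}

Call a non trivial subgroup $\Gamma'\subset\Gamma$ \emph{thin} in the following two cases. In each of them, we define a $\Gamma'$-invariant function $\beta$ and, for $z\in X$, a geodesic arc $\gamma_z$ and a closed set $Q_z$.
\begin{itemize}
\item $\Gamma'$ is parabolic: it fixes a point $\zeta\in\partial_\infty X$ and preserves a Busemann function $\beta$ centered at $\zeta$. Let $\gamma_z$ be the ray from $z$ to $\zeta$, and $Q_z=\Gamma'\gamma_z$.
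\item $\Gamma'$ is generated by a loxodromic element with axis $\mathcal A$ and translation length at most $1$. Let $\beta=d(\cdot,\mathcal A)$, let $\gamma_z$ be the shortest segment from $z$ to $\mathcal A$, and $Q_z=\Gamma'\gamma_z\cup\mathcal A$.
\end{itemize}
The function $\beta$ is $1$-Lipschitz and decreases at unit speed along $\gamma_z$. Triangles with an ideal vertex and quadrilaterals are uniformly thin in $X$, so the sets $Q_z$ are uniformly quasiconvex. Hence the closed convex hull $\mathcal C_z$ of $Q_z$ lies in the $\sigma$-neighbourhood of $Q_z$, with $\sigma$ depending only on $X$.

Consider the following property of $\Gamma'$, where $R\geq1$:
\begin{equation}\label{eq porous}
\text{for all $x,z\in X$, there is $x'\in B(x,R)$ with $d(x',\mathcal C_z)\geq2$.}
\end{equation}

\begin{lemma}\label{lem porous}
{\rm(1)} If $M$ has no long necks, there is $R$ such that all the thin subgroups satisfy \eqref{eq porous}.

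{\rm(2)} If $M$ has no full cusp, there is $R$ such that all the parabolic subgroups satisfy \eqref{eq porous}.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq porous} fails for $x$ and $z$, and let $\bar x$ be the image of $x$ in $M'=\Gamma'\backslash X$. Then $B(\bar x,R)$ lies in the $(\sigma+3)$-neighbourhood of the image of $\gamma_z$.

(1) In view of the values of $\beta$, only a subarc of $\gamma_z$ of length at most $2(R+\sigma+3)$ is involved. Hence $B(\bar x,R)$ is covered by $AR$ unit balls, where $A$ depends only on $X$. The same is true of its image in $M$, which is a ball of radius $R$. This cannot happen for every $R$.

(2) The level set of $\beta$ through $\bar x$ is closed, connected and non compact in $M'$. It thus contains a point at distance $R$ from $\bar x$. But two points of one level set that are within $\sigma+3$ of the image of $\gamma_z$ are within $4(\sigma+3)$ of each other. Hence $R\leq4(\sigma+3)$.
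\end{proof}

\begin{lemma}\label{lem elementary}
If a thin subgroup $\Gamma'$ satisfies \eqref{eq porous}, then $\Gamma'\backslash X$ is dispersive, with constants that depend only on $X$ and $R$.
\end{lemma}

\begin{proof}
We work on $X$. The function $u=d(\cdot,\mathcal C_z)$ is convex and $1$-Lipschitz. The Hessian comparison for the distance to a convex set gives $\Delta u\geq a\tanh(au)$. Given $x$, take $x'$ as in \eqref{eq porous}. Since $u\geq1$ on $B(x',1)$, \eqref{eq dynkin} yields
$$P_1u(x)-u(x)\geq a\tanh(a)\int_0^1\PP_x(\om_s\in B(x',1))\,ds.$$
The heat kernel of $X$ is bounded below by that of the model space of curvature $-b^2$, see \cite{CY}, and unit balls of $X$ have at least the Euclidean volume. The right-hand side is therefore at least some $\eps=\eps(X,R)>0$. Hence $P_Tu\geq u+1$ for an integer $T\geq1/\eps$. Apply Lemma \ref{lem drift}, and note that $\{u\leq1\}$ contains $\Gamma'B(z,1)$.
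\end{proof}

\subsection{Quotients of Hadamard manifolds}

\begin{proof}[Proof of Theorem \ref{th crit}(b) and (c)]
Suppose that a parabolic subgroup $\Gamma'$ defines a full cusp. In $\Gamma'\backslash X$, the diameter of $\{\beta=-t\}$ tends to $0$ as $t\to+\infty$. So $\Gamma'\backslash X$ has long necks, and so does its quotient $M$. With Proposition \ref{prop gap}(1), this shows that the conditions in (b) and (c) are necessary.

Assume now that they hold. Choose $\eps\leq1$ smaller than the Margulis constant of $X$ and, in case (c), smaller than the lengths of all closed geodesics. By the Margulis lemma (\cite[\S10]{BGS}, \cite[\S3.5]{Bow}), each connected component of the thin part $\{\mathrm{inj}<\eps/2\}$ of $M$ identifies with an open subset of a cover $M'=\Gamma'\backslash X$, where $\Gamma'$ is a thin subgroup. In case (c), this subgroup is parabolic. By Lemmas \ref{lem porous} and \ref{lem elementary}, all these covers satisfy \eqref{eq disp} with the same constants $C,\lambda$.

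Outside the thin part, $v$ is bounded below. By Bishop--Gromov, the ratio $v(x')/v(x)$ is bounded when $d(x,x')\leq2$. So there is $v_1>0$ such that $B(x,2)$ lies in the thin part whenever $v(x)\leq v_1$.

We must bound $\PP_x(\om_t\in B(z,1))$. By \eqref{eq thick}, we may assume that $v(x)<v_1$. Let $\mathcal T\subset M'$ be the component of the thin part that contains $x$, and let $\tau$ be the first time when $v(\om_\tau)=v_1$. Up to time $\tau$, the path stays in $\mathcal T_1=\mathcal T\cap\{v\leq v_1\}$, and is also a Brownian path of $M'$. Set $\eta=\min(1/2,\lambda/4\kappa)$.

By the strong Markov property and \eqref{eq thick}, the event
$$\om_t\in B(z,1),\qquad\tau\leq t,\qquad(t-\tau)+d(\om_\tau,z)\geq\eta t$$
has probability $O(e^{-\alpha\eta t})$.

On the rest of the event $\{\om_t\in B(z,1)\}$, the time $\theta=\min(\tau,t)$ satisfies $\theta\geq t/2$ and $\om_\theta\in\mathcal T_1\cap B(z,\eta t+1)$. Cover $B(z,\eta t+1)$ by at most $e^{\kappa(\eta t+2)}$ unit balls of $M$. If one of them contains a point $w\in\mathcal T_1$, it lies in $B(w,2)\subset\mathcal T$, hence in a ball of radius $2$ of $M'$. By Lemma \ref{lem visit} applied to $M'$, this second event has probability $O(e^{\kappa\eta t-\lambda t/2})=O(e^{-\lambda t/4})$. Both bounds are uniform in $x$ and $z$.
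\end{proof}

\section{Examples}\label{sec ex}

\begin{quote}
We now derive from Theorems \ref{th main}, \ref{th converse} and \ref{th crit} the theorem of \cite{BH3}, the two corollaries, and some new examples.
\end{quote}

\subsection{Convex cocompact quotients}\label{par cc}

Let $M=\Gamma\backslash X$ be convex cocompact. Its injectivity radius is a proper function \cite[Proposition 2.11]{BH3}, so $\inf v>0$. Moreover, \cite[Corollary 4.13]{BH3} constructs a Lipschitz function $\Psi$ with $\Delta\Psi\geq\eps>0$. For $u\in C^\infty_c(M)$, integration by parts gives $\eps\|u\|_2^2\leq2\,\mathrm{Lip}(\Psi)\|u\|_2\|\nabla u\|_2$. Hence $\lambda_0(M)>0$, and $M$ is dispersive.

A rough Lipschitz map $f$ is locally quasi-isometric at infinity if it is quasi-isometric near each point of $\partial_\infty M$. By compactness, $M$ is then the union of a compact set and of finitely many sets on which $f$ is quasi-isometric. The preimage of a unit ball meets each of them in a set of uniformly bounded diameter, so $f$ is regular. Thus \cite[Theorem 1.1]{BH3} is a special case of Theorem \ref{th main}.

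The counterexamples of \cite[Section 3]{BH3} are a surface with a cusp and an infinite cyclic cover of a closed surface. Both have long necks.

\subsection{Geometrically finite quotients}

\begin{proof}[Proof of Corollary \ref{cor gf}]
Assume that $M$ has no full cusp. Since the ends of a finite volume quotient are full cusps \cite[\S10]{BGS}, the volume of $M$ is infinite and $0$ is not an $L^2$-eigenvalue. The essential spectrum of a geometrically finite quotient is bounded away from $0$, see \cite{Ham,BP}. Hence $\lambda_0(M)>0$. The thick part of the convex core is compact \cite{Bow}, so there are only finitely many Margulis tubes, and no arbitrarily short closed geodesics. Theorems \ref{th crit}(c) and \ref{th main} apply.

Assume now that $\Gamma'$ defines a full cusp, and that a harmonic map $h$ is at bounded distance from the regular map $f$. We adapt \cite[Lemma 3.4]{BH3}. Fix $y\in Y$ and lift the subharmonic function $u=d(y,h(\cdot))$ to $\Gamma'\backslash X$. On the end $\{\beta\leq0\}$, the function $\beta$ is proper and $u=O(1+|\beta|)$. Since $\Delta\beta\geq a$, the function $e^{-a\beta}$ is superharmonic. For every $\eps>0$, the maximum principle gives $u-\eps e^{-a\beta}\leq\max_{\{\beta=0\}}u$ on this end. So $h$ and $f$ are bounded on the image of the end in $M$. This image is unbounded, because the injectivity radius tends to $0$ along it. This contradicts the regularity of $f$.
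\end{proof}

\begin{example}
In upper half-space coordinates $(x_1,x_2,s)$, let $M$ be the quotient of $\HH^3$ by $x_1\mapsto x_1+2\pi$. Its injectivity radius is zero, and its cusp is not full. The map $f(x_1,x_2,s)=(\cos x_1,\sin x_1,x_2,s)\in\HH^4$ is quasi-isometric, since it multiplies $\cosh d-1$ by a factor in $[4/\pi^2,1]$. Corollary \ref{cor gf} applies to $\Phi\circ f$ for every quasi-isometric map $\Phi:\HH^4\to Y$.
\end{example}

\subsection{Sources with infinite topology}

We shall use the following theorem here and in Section \ref{sec converse}.

\begin{fact}[{Bonk--Schramm \cite[Theorem 1.1]{BS}}]\label{fact bs}
Let $Z$ be a geodesic Gromov hyperbolic space. Assume that, for some $R>r>0$, the balls of radius $R$ can be covered by a bounded number of balls of radius $r$. Then there are an integer $n$, a constant $\mu>0$ and a map $\Phi:Z\to\HH^n$ such that $d(\Phi(z),\Phi(z'))-\mu\, d(z,z')$ is bounded on $Z\times Z$.
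\end{fact}

\begin{proof}[Proof of Corollary \ref{cor hyp}]
By Fact \ref{fact bs}, there is a quasi-isometric map from $M$ to some $\HH^n$. Combine Theorems \ref{th main}, \ref{th converse} and \ref{th crit}(a).
\end{proof}

\begin{example}
Let $G$ be a finitely generated non amenable discrete group of isometries of $Y$, and let $M$ be a Galois cover with group $G$ of any closed Riemannian manifold. Then $\lambda_0(M)>0$ by Brooks' theorem \cite{Bro}, so $M$ is dispersive. An orbit map of $G$ defines a regular map $f:M\to Y$. Theorem \ref{th main} applies to $\Phi\circ f\circ\Phi'$ for all quasi-isometries $\Phi$ of $Y$ and $\Phi'$ of $M$. If $G$ is a non uniform lattice of $\mathrm{PSL}_2(\CC)$, it contains $\ZZ^2$, and $M$ is not Gromov hyperbolic.
\end{example}

\section{Proof of Theorem \ref{th main}}\label{sec proof}

\begin{quote}
This section reduces Theorem \ref{th main} to Proposition \ref{prop key}, whose proof is postponed to Section \ref{sec drift}.
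\end{quote}

\subsection{Dispersive maps and stable maps}

\begin{defi}\label{def stable}
Let $f$ be a rough Lipschitz Borel map from $M$ to a metric space $Y$. For $y\in Y$, set $f_y=d(y,f(\cdot))$. The map $f$ is dispersive if there are $C,\lambda>0$ with
\begin{equation}\label{eq dispmap}
\PP_x\bigl(f(\om_t)\in B(y,r)\bigr)\leq Ce^{Cr-\lambda t}\qquad\text{for all }x\in M,\ y\in Y,\ r,t\geq0.
\end{equation}
Following \cite{RS}, the map $f$ is stable if there is $T>0$ with
\begin{equation}\label{eq stable}
P_Tf_y\geq f_y+1\qquad\text{for all }y\in Y.
\end{equation}
\end{defi}

Iterating \eqref{eq stable} gives $P_{nT}f_y\geq f_y+n$. So a Borel map at bounded distance from a stable map is stable.

\begin{prop}\label{prop key}
Let $Y$ be a proper geodesic Gromov hyperbolic space. A rough Lipschitz Borel map $f:M\to Y$ is stable if and only if it is dispersive.
\end{prop}

\begin{prop}\label{prop harm}
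Let $Y$ be a pinched Hadamard manifold. Every stable map $f:M\to Y$ is at bounded distance from exactly one harmonic map.
\end{prop}

A rough Lipschitz map $f$ to a Hadamard manifold may always be assumed to be smooth. Indeed, take a locally finite smooth partition of unity $(\chi_i)$ with supports in unit balls $B(x_i,1)$. The center of mass \cite{Kar} of the points $f(x_i)$ with weights $\chi_i(x)$ depends smoothly on $x$ and lies within $2c$ of $f(x)$. We shall need no bound on its derivatives.

\begin{proof}[Proof of Theorem \ref{th main}]
The number of unit balls needed to cover a ball of radius $r$ in $Y$ is at most exponential in $r$. Hence $f$ remains regular after smoothing, and the preimage of a ball of radius $r$ is covered by at most $C_1e^{C_1r}$ unit balls, for some constant $C_1$. By \eqref{eq disp}, the map $f$ is dispersive. Propositions \ref{prop key} and \ref{prop harm} conclude.
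\end{proof}

The main theorem of \cite{RS} asserts that a stable map from $M$ to a proper CAT(0) space is at bounded distance from a harmonic map in the sense of Korevaar and Schoen. We use it only for the next corollary, which extends \cite{SW}.

\begin{cor}
If $M$ is dispersive, every quasi-isometric map from $M$ to a proper Gromov hyperbolic {\rm CAT(0)} space is at bounded distance from a harmonic map.
\end{cor}

\begin{proof}
After a bounded change, the map is Borel. The preimage of a ball of radius $r$ has diameter at most $c(2r+c)$. By Lemma \ref{lem basic}(a), the map is dispersive, hence stable.
\end{proof}

We now prove Proposition \ref{prop harm}. In the rest of this section, $Y$ is a Hadamard manifold with curvature in $[-b^2,-a^2]$. Recall that the composition of a convex function on $Y$ with a harmonic map is subharmonic.

\subsection{Existence}

Let $f$ be a smooth map satisfying \eqref{eq lip} and \eqref{eq stable}. As in \cite{BH1,BH2,BH3}, we solve Dirichlet problems on bounded domains and study the point where the solution is farthest from $f$.

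\begin{lemma}\label{lem w}
There is a constant $A$ such that, for every $y\in Y$, some continuous function $w_y$ on $M$ satisfies $|w_y-f_y|\leq A$ and $\Delta w_y\geq1/T$.
\end{lemma}

\begin{proof}
Take $w_y=\frac1T\int_0^TP_sf_y\,ds$. The heat equation gives $\Delta w_y=(P_Tf_y-f_y)/T$. By Lemma \ref{lem basic}(b) and Jensen's inequality, $A=c(2+2\kappa T)$ is suitable.
\end{proof}

\begin{lemma}[A convex test function]\label{lem psi}
There is a constant $\sigma$, depending only on $Y$, with the following property. Let $p,q\in Y$ be at distance $\rho>0$, and let $y$ be their midpoint. Then some convex function $\psi\geq0$ on $Y$ vanishes on $B(p,\rho/4)$, and satisfies $\psi(q)\geq\rho/2-\sigma$ and
$$d(p',y)+\psi(q')\leq d(p',q')+\sigma\qquad\text{if $p'\in B(p,\rho/4)$ and $\psi(q')>0$.}$$
\end{lemma}

\begin{proof}
Comparison with the plane of curvature $-a^2$ gives $\sigma_0$ such that
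\begin{equation}\label{eq angle}
d(z,z')\geq d(z,y)+d(y,z')-\sigma_0\qquad\text{if }\angle_y(z,z')\geq\pi/4.
\end{equation}
Let $\mathcal K$ be the union of the rays from $y$ that make an angle at most $3\pi/4$ with $[y,p]$. Let $\psi$ be the distance to the closed convex hull of $\mathcal K$. The set $\mathcal K$ is star-shaped, hence uniformly quasiconvex. By Fact \ref{fact hull}, there is a constant $\sigma_1$ with $d(\cdot,\mathcal K)-\sigma_1\leq\psi\leq d(\cdot,y)$. By \eqref{eq angle}, $d(q,\mathcal K)\geq\rho/2-\sigma_0$.

If $p'\in B(p,\rho/4)$, then $\angle_y(p,p')\leq\pi/2$, so $\psi(p')=0$. If moreover $\psi(q')>0$, then $q'\notin\mathcal K$, so $\angle_y(p',q')\geq\pi/4$ and \eqref{eq angle} applies. Take $\sigma=\sigma_0+\sigma_1$.
\end{proof}

Let $\Omega\subset M$ be a relatively compact domain with smooth boundary. There is a harmonic map $h_\Omega:\overline\Omega\to Y$ equal to $f$ on $\partial\Omega$, see \cite[(12.11)]{EL}.

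\begin{prop}\label{prop rho}
The distance $\rho=\max_{\overline\Omega}d(f,h_\Omega)$ is bounded independently of $\Omega$.
\end{prop}

\begin{proof}
We may assume that $R=\rho/4c-1$ is positive. Let $x\in\Omega$ be a point where the maximum is reached. Apply Lemma \ref{lem psi} to $p=f(x)$ and $q=h_\Omega(x)$, and set $\phi=w_y+\psi\circ h_\Omega$. Then $\Delta\phi\geq1/T$ on $\Omega$, and $\phi(x)\geq\rho-A-\sigma$.

Let $z\in\overline\Omega\cap B(x,R)$. By \eqref{eq lip}, $f(z)\in B(p,\rho/4)$. If $\psi(h_\Omega(z))=0$, which is the case when $z\in\partial\Omega$, then $\phi(z)\leq3\rho/4+A$. Otherwise, Lemma \ref{lem psi} gives
$$\phi(z)\leq d(f(z),h_\Omega(z))+A+\sigma\leq\rho+A+\sigma.$$
By Lemma \ref{lem basic}(a), the function $\phi-q_x/(\kappa T)$ is subharmonic on $\Omega$. The maximum principle on $\{z\in\Omega\mid d(x,z)<R\}$ yields
$$\rho-A-\sigma-\frac1{\kappa T}\leq\max\Bigl(\frac{3\rho}4+A,\ \rho+A+\sigma-\frac R{\kappa T}\Bigr).$$
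Hence either $\rho\leq4(2A+\sigma+1/(\kappa T))$, or $R\leq1+2\kappa T(A+\sigma)$.
\end{proof}

Cheng's estimate \cite{Che} says that if a harmonic map sends $B(x,1)$ into a ball of radius $r$ of $Y$, then its differential at $x$ has norm at most $C_Mr$, where $C_M$ depends only on $k$ and on the Ricci bound. Along an exhaustion of $M$, the maps $h_\Omega$ are therefore locally uniformly bounded and Lipschitz. By elliptic regularity, a subsequence converges in $C^2_{\rm loc}$ to a harmonic map. This map is at bounded distance from $f$ by Proposition \ref{prop rho}.

\subsection{Uniqueness}

Let $h_0,h_1$ be two harmonic maps at bounded distance from $f$. Both are stable. By Cheng's estimate, the Hilbert--Schmidt norms $|Dh_i|$ are bounded by a constant $L$. Set $\ell=d(h_0,h_1)$, and suppose that $\bar\ell=\sup\ell$ is positive.

Let $\beta$ be a Busemann function on $Y$. By \cite{HI}, it is $C^2$, with $|\nabla\beta|=1$ and
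\begin{equation}\label{eq hess}
0\leq\mathrm{Hess}\,\beta\,(V,V)\leq b\,\bigl(|V|^2-\langle\nabla\beta,V\rangle^2\bigr).
\end{equation}
The functions $u_i=\beta\circ h_i$ are Lipschitz, and $0\leq\Delta u_i\leq bL^2$. Introduce the defect
$$F=\bar\ell+u_1-u_0\ \geq\ \bar\ell-\ell\ \geq\ 0.$$

\begin{lemma}\label{lem diffineq}
There is a constant $C$, independent of $\beta$, such that $\Delta u_1\leq C\,(\Delta(\ell^2)+F)$ on $M$.
\end{lemma}

\begin{proof}
The function $\ell^2$ is smooth and subharmonic, since $d^2$ is smooth and convex on $Y\times Y$. Where $\ell<\bar\ell/2$, we have $F\geq\bar\ell/2$, and the inequality holds with $C=2bL^2/\bar\ell$.

Consider a point $x$ where $\ell\geq\bar\ell/2$. Let $\gamma:[0,\ell]\to Y$ be the unit speed geodesic from $h_0(x)$ to $h_1(x)$, and let $\perp$ denote the component normal to $\gamma$. Every normal vector field $J$ along $\gamma$ satisfies
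$$\int_0^\ell(|J'|^2+a^2|J|^2)\geq a\tanh(a\ell)\,|J(\ell)|^2.$$
As in \cite{SY}, the second variation formula for the length therefore gives
\begin{equation}\label{eq sy}
\Delta(\ell^2)\geq2a\ell\tanh(a\ell)\,|(Dh_1)^\perp|^2.
\end{equation}
Let $\varphi=1+(\beta\circ\gamma)'\in[0,2]$. By \eqref{eq hess}, $\varphi'\leq b\varphi(2-\varphi)\leq2b\varphi$. Hence
\begin{equation}\label{eq F}
F(x)=\bar\ell-\ell+\int_0^\ell\varphi\ \geq\ \ell\,e^{-2b\bar\ell}\,\varphi(\ell).
\end{equation}
At the point $h_1(x)$, one has $|\nabla\beta+\gamma'(\ell)|^2=2\varphi(\ell)$. So the component of a vector $V$ orthogonal to $\nabla\beta$ has norm at most $|V^\perp|+|V|\sqrt{2\varphi(\ell)}$. Since $h_1$ is harmonic, \eqref{eq hess} yields
$$\Delta u_1\leq2b\,|(Dh_1)^\perp|^2+4bL^2\varphi(\ell).$$
Conclude with \eqref{eq sy} and \eqref{eq F}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop harm}]
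Let $T$ be a time for which $h_1$ satisfies \eqref{eq stable}, and let $0<\eps<\bar\ell$. Pick $x$ with $\ell(x)\geq\bar\ell-\eps$. Let $\beta$ be the Busemann function of the ray from $h_0(x)$ through $h_1(x)$. Then $F(x)=\bar\ell-\ell(x)\leq\eps$.

Set $g(t)=P_tu_1(x)-u_1(x)$. Letting $y$ go to infinity along the ray in \eqref{eq stable}, we get $g(T)\geq1$ by dominated convergence.

On the other hand, $P_su_0\geq u_0$, so that $P_sF(x)\leq\eps+g(s)$. Also $P_t(\ell^2)(x)-\ell^2(x)\leq2\bar\ell\eps$. For $t\leq T$, Lemma \ref{lem diffineq} and \eqref{eq dynkin} now give
$$g(t)=\int_0^tP_s(\Delta u_1)(x)\,ds\leq C\eps\,(2\bar\ell+T)+C\int_0^tg(s)\,ds.$$
By Gronwall's lemma, $g(T)\leq C\eps(2\bar\ell+T)e^{CT}$. This is less than $1$ for $\eps$ small, a contradiction. Hence $h_0=h_1$.
\end{proof}

\section{Drift estimates}\label{sec drift}

\begin{quote}
Here we prove Proposition \ref{prop key}, and thereby complete the proof of Theorem \ref{th main}.
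\end{quote}

\subsection{Records along a chain}

The Gromov product is $(p,q)_o=\frac12(d(o,p)+d(o,q)-d(p,q))$. It satisfies $(p,q)_o+(p,o)_q=d(o,q)$. As $Y$ is Gromov hyperbolic, there is $\delta>0$ such that
\begin{gather}
(p,q)_o\geq\min\bigl((p,z)_o,(z,q)_o\bigr)-\delta,\label{eq g1}\\
(p,q)_o\leq d(o,[p,q])\leq(p,q)_o+\delta\label{eq g2}
\end{gather}
for all points and all geodesic segments in $Y$; see \cite[Chapter 2]{GH}.

\begin{lemma}[Records lie near a geodesic]\label{lem record}
Let $j\geq1$ and $y,z_0,\dots,z_j\in Y$. Assume that $d(z_i,z_{i+1})\leq r$ for $i<j$, and that $d(y,z_j)\leq d(y,z_i)+s$ for $i\leq j$. Then
$$d(z_j,[z_0,y])\leq s+r+\delta(\log_2j+2).$$
\end{lemma}

\begin{proof}
Each product $(z_i,z_{i+1})_y$ is at least $d(y,z_j)-s-r$. Applying \eqref{eq g1} along a dyadic subdivision of the chain gives
$$(z_0,z_j)_y\geq d(y,z_j)-s-r-\delta(\log_2j+1).$$
Since $(z_0,y)_{z_j}=d(y,z_j)-(z_0,z_j)_y$, the claim follows from \eqref{eq g2}.
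\end{proof}

\subsection{Proof of Proposition \ref{prop key}}

A stable map is dispersive, by Lemma \ref{lem drift} applied to the functions $f_y$.

Conversely, assume \eqref{eq dispmap}. Fix $x\in M$, $y\in Y$ and a geodesic segment $[f(x),y]$. Let $r$ be an integer and $n=r^4$, with $r$ so large that $\delta(\log_2n+2)\leq r$. We shall prove \eqref{eq stable} for $T=n$ as soon as $r$ exceeds a bound that does not depend on $x$ or $y$.

For $0\leq j\leq n$, set $Z_j=f(\om_j)$ and $U_j=d(y,Z_j)$. Let $G$ be the event that $d(Z_j,Z_{j+1})\leq r$ for all $j<n$. By \eqref{eq lip} and Lemma \ref{lem basic}(b), its complement satisfies
\begin{equation}\label{eq steps}
\PP_x(G^c)\leq r^4e^{2+2\kappa-r/c}.
\end{equation}

\medskip\noindent\emph{Late records are unlikely.}
For $1\leq j\leq n$ and $0\leq s\leq2r^3$, consider the event
$$G(j,s)=G\cap\bigl\{U_j\leq\min_{i\leq j}U_i+s\bigr\}.$$
On this event, Lemma \ref{lem record} shows that $Z_j$ is within $s+2r$ of a point of $[f(x),y]$. Since $d(f(x),Z_j)\leq r^5$, that point is within $5r^5$ of $f(x)$. Thus $Z_j$ lies in one of the balls of radius $s+3r$ centered at the points of $[f(x),y]$ whose distance to $f(x)$ is an integer at most $5r^5$. These balls are not random, and there are at most $6r^5$ of them. By \eqref{eq dispmap},
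\begin{equation}\label{eq rec}
\PP_x(G(j,s))\leq6Cr^5e^{C(s+3r)-\lambda j}.
\end{equation}
Let $\mathcal B$ be the union of $G^c$, of the events $G(j,0)$ for $r^2\leq j\leq n$, and of $G(n,2r^3)$. By \eqref{eq steps} and \eqref{eq rec}, $\PP_x(\mathcal B)$ is at most
$$\eps_r=r^4e^{2+2\kappa-r/c}+6Cr^9e^{3Cr-\lambda r^2}+6Cr^5e^{C(2r^3+3r)-\lambda r^4},$$
which decays exponentially with $r$.

\medskip\noindent\emph{The drift.}
Outside $\mathcal B$, the minimum of $U_0,\dots,U_n$ is reached at an index $j<r^2$. All steps have length at most $r$, so this minimum is at least $U_0-r^3$. Moreover $U_n$ exceeds the minimum by more than $2r^3$. Hence $U_n-U_0\geq r^3$ outside $\mathcal B$.

By Lemma \ref{lem basic}(b), the $L^2$-norm of each increment $U_{j+1}-U_j$ is at most a constant $C_2$ that depends only on $c$ and $\kappa$. The $L^2$-norm of $U_n-U_0$ is then at most $C_2r^4$. Using the Cauchy--Schwarz inequality on $\mathcal B$, we obtain
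$$P_nf_y(x)-f_y(x)=\EE_x(U_n-U_0)\geq r^3(1-\eps_r)-C_2r^4\sqrt{\eps_r}.$$
The right-hand side does not depend on $x$ or $y$, and it exceeds $1$ for $r$ large.\qed

\section{Converse}\label{sec converse}

\begin{quote}
This last section is devoted to the proof of Theorem \ref{th converse}.
\end{quote}

Assume that $M$ is not dispersive and that $f:M\to Y$ is regular. Fact \ref{fact bs} gives a quasi-isometric map $\Phi_0$ from $Y$ to a real hyperbolic space. If $\Phi_0\circ f$ is not at bounded distance from a harmonic map, we are done. Otherwise, it suffices to prove the theorem for that harmonic map, which is regular. So we may assume that $f$ itself is harmonic. The functions $f_y$ are then subharmonic.

The map $f$ is not stable. Indeed, $f(B(z,1))\subset B(f(z),2c)$, so that stability and Lemma \ref{lem drift} would give \eqref{eq disp}.

\subsection{Points with small drift}

For $R>0$, let $\tau_R$ be the first time when $d(f(\om_0),f(\om_t))=R$. Up to this time, the path stays in the preimage of a ball of radius $R$. This preimage is covered by $N_R$ unit balls, where $N_R$ does not depend on $\om_0$. Being connected, the path stays within $2N_R$ of $\om_0$. By Lemma \ref{lem basic}(c), $\sup_x\EE_x\tau_R$ is finite.

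\begin{lemma}\label{lem small}
For every $R>0$ and every compact set $K\subset M$, there are $x\notin K$ and $y\in Y$ such that $\EE_xf_y(\om_{\tau_R})\leq f_y(x)+2$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Omega$ be a bounded open set containing $K$. Define a stopping time $\tau$ as follows: wait until the path is outside $\Omega$, which may take no time, and then wait until its image under $f$ has moved a further distance $R$. There are constants $t_0,r_0$ such that, for every starting point $x\in M$, one has $\EE_x\tau\leq t_0$, and $d(f(x),f(\om_s))\leq r_0$ for $s\leq\tau$.

The mean of $f_y$ does not decrease during the first stage, and it increases by at least $2$ during the second one. Thus $\EE_xf_y(\om_\tau)\geq f_y(x)+2$ for all $x$ and $y$. Since $f_y(\om_t)$ is a submartingale and $\PP_x(\tau>T)\leq t_0/T$,
$$P_Tf_y(x)\geq\EE_xf_y(\om_{\min(\tau,T)})\geq f_y(x)+2-2r_0t_0/T.$$
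For $T=2r_0t_0$, this says that $f$ is stable, a contradiction.
\end{proof}

\subsection{Stretching the target}

Let $\delta$ be as in \eqref{eq g1} and \eqref{eq g2}. By the Morse lemma \cite[Chapter 5]{GH}, there is $m>0$ such that every $2$-bi-Lipschitz arc in $Y$ stays within $m$ of the geodesic segment joining its endpoints.

The regular map $f$ is proper. Using Lemma \ref{lem small} with $R=j=1,2,\dots$, we can therefore choose points $x_j\in M$ and $y_j\in Y$ with
\begin{equation}\label{eq small}
\EE_{x_j}f_{y_j}(\om_{\tau_j})\leq f_{y_j}(x_j)+2,
\end{equation}
in such a way that the balls $B(p_j,j+m+1)$, where $p_j=f(x_j)$, are pairwise disjoint. Let $o_j$ be the point of $[p_j,y_j]$ at distance $\min(j,d(p_j,y_j))$ from $p_j$, and let $I_j=[p_j,o_j]$.

Choose a continuous function $w:Y\to[1,2]$ that equals $2$ on the $m$-neighbourhood of $\bigcup_jI_j$, and equals $1$ at distance at least $m+1$ from this union. Let $d'$ be the length metric obtained by multiplying the length element of $Y$ by $w$. Then $d\leq d'\leq2d$. So $(Y,d')$ is a proper geodesic Gromov hyperbolic space, and Fact \ref{fact bs} applies to it.

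\begin{lemma}\label{lem stretch}
If $d(p_j,z)=j$, then
$$d'(o_j,z)-d'(o_j,p_j)\leq j-3(y_j,z)_{p_j}+3\delta+m+1.$$
\end{lemma}

\begin{proof}
We drop the index $j$ from the points. A $d'$-geodesic from $o$ to $p$ is $2$-bi-Lipschitz for $d$, so it stays in the region where $w=2$. Hence $d'(o,p)=2d(o,p)$.

The segment $[o,z]$ lies in $B(p,j)$. So a point $z'\in[o,z]$ with $w(z')>1$ is within $m+1$ of $I_j$. By \eqref{eq g2}, it satisfies
$$d(o,z')=(p,z')_o+(p,o)_{z'}\leq(p,z)_o+m+1.$$
Therefore $d'(o,z)\leq d(o,z)+(p,z)_o+m+1$. Now $d(o,z)=d(o,p)+j-2(o,z)_p$ and $(p,z)_o=d(o,p)-(o,z)_p$, so that
$$d'(o,z)-d'(o,p)\leq j-3(o,z)_p+m+1.$$
Finally $(o,y)_p=\min(j,d(p,y))\geq(y,z)_p$, and \eqref{eq g1} gives $(o,z)_p\geq(y,z)_p-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th converse}]
Let $\Phi:(Y,d')\to\HH^n$ and $\mu$ be given by Fact \ref{fact bs}. The map $\Phi$ is quasi-isometric for $d$ as well. Start the Brownian motion at $x_j$, and set $Z=f(\om_{\tau_j})$. Since $d(y_j,Z)-d(y_j,p_j)=j-2(y_j,Z)_{p_j}$, Inequality \eqref{eq small} reads $\EE_{x_j}(y_j,Z)_{p_j}\geq j/2-1$. By Lemma \ref{lem stretch},
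\begin{equation}\label{eq neg}
\EE_{x_j}d'(o_j,Z)-d'(o_j,p_j)\leq-j/2+3\delta+m+4.
\end{equation}
Suppose that a harmonic map $h:M\to\HH^n$ is at bounded distance from $\Phi\circ f$. The function $u_j=d(\Phi(o_j),h(\cdot))$ is subharmonic, and the path stays in a compact set up to time $\tau_j$. Hence $\EE_{x_j}u_j(\om_{\tau_j})\geq u_j(x_j)$. But $u_j-\mu\,d'(o_j,f(\cdot))$ is bounded uniformly in $j$. The left-hand side of \eqref{eq neg} is therefore bounded below, which is impossible for $j$ large.
\end{proof}

\end{document}
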